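\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\teppa{\mathop{\mathrm{teppa}}\nolimits}
\def\GL{\mathop{\mathrm{GL}}\nolimits}
\def\TT{\mathrm{TT}}

\begin{document}
\title{EPPA numbers of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite tournament $B$ is an \emph{EPPA-witness} for its subtournament $A$ if automorphisms of $B$ extend all isomorphisms between subtournaments of $A$. Herwig and Lascar asked in 2000 whether every finite tournament has a witness. We show that witnesses, if they exist, can be forced to be more than doubly exponential: for large $n$, the transitive tournament on $n$ vertices has none with fewer than $2^{n^{n/14}}$ vertices. Moreover, \emph{no} tournament on $n$ vertices has a witness with fewer than $2^{n^{(\log n)/53}}$ vertices. Thus either tournaments fail EPPA, or they answer a question of Sabok on classes with very large witnesses. Both bounds come from a theorem on solvable permutation groups, which also gives a lower bound for subgroup separability in the prosolvable topology of the free group of rank two.
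\end{abstract}

\maketitle

\section{Introduction}
A \emph{partial automorphism} of a finite structure $A$ is an isomorphism between two of its induced substructures. A finite structure $B\supseteq A$ is an \emph{EPPA-witness} for $A$ if each of these maps is the restriction of an automorphism of $B$. A class has the \emph{extension property for partial automorphisms} (\emph{EPPA}) if it contains a witness for each of its members.

Hrushovski~\cite{Hru} proved EPPA for graphs in 1992, and the size of witnesses for graphs is now well understood. Every graph on $n$ vertices has a witness on $n2^{n-1}$ vertices~\cite{EHKN}, and Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y~\cite{BCHK} showed that $\Omega(2^n/\sqrt n)$ vertices can be necessary. See~\cite{BBCH} for graphs with very small witnesses.

The central open case is that of tournaments. Herwig and Lascar~\cite{HL} asked whether they have EPPA. They showed that this is equivalent to the following statement: a finitely generated subgroup $K$ of a free group is closed in the pro-odd topology whenever $w^2\in K$ implies $w\in K$. For related negative results on hypertournaments and for recent accounts of the problem, see~\cite{HPSW,Kon,EG}.

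For a tournament $A$, let $\teppa(A)$ be the least number of vertices of a \emph{tournament} which is an EPPA-witness for $A$, with $\teppa(A)=\infty$ if there is none. Write $\TT_n$ for the transitive tournament on $n$ vertices. The problem of bounding these numbers, for transitive tournaments in particular, is posed in~\cite[Section~4.1]{BCHK}. We know of no earlier superexponential lower bound. Logarithms are to base $2$. We prove:

\begin{theorem}\label{thm:transitive}
For all sufficiently large $n$,
$$\teppa(\TT_n)\geq 2^{n^{n/14}}.$$
\end{theorem}

\begin{theorem}\label{thm:every}
For all sufficiently large $n$, every tournament $A$ on $n$ vertices satisfies
$$\teppa(A)\geq 2^{n^{(\log n)/53}}.$$
\end{theorem}

If the witness may be any oriented graph then $n3^{n-1}$ vertices suffice~\cite[Section~4.5]{BCHK}, so the cost comes entirely from requiring a tournament. Theorem~\ref{thm:transitive} also exceeds the doubly exponential \emph{upper} bounds $2^{2^{\mathcal O(n)}}$ for $K_k$-free graphs with $k$ fixed~\cite[Section~4.4]{BCHK} and for semigeneric tournaments~\cite{HJKS}. No construction with witnesses of that size can therefore solve the Herwig--Lascar problem.

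Sabok asked whether there is a class whose smallest witnesses outgrow $2^{n^d}$ for every $d$ (see~\cite[Section~4.4]{BCHK}). If tournaments have EPPA then they are such a class, and by Theorem~\ref{thm:every} this growth occurs along every sequence of tournaments of increasing order. We stress that we do not decide whether tournaments have EPPA, and we prove no upper bounds.

The only property of the witness that we use is that its automorphism group is solvable. Let a group act on a set $\Omega$. Call a sequence $a_1,\ldots,a_n\in\Omega$ \emph{indiscernible} if, for each $s$, all tuples $(a_{i_1},\ldots,a_{i_s})$ with $i_1<\cdots<i_s$ lie in one orbit.

\begin{theorem}\label{thm:groups}
Let a finite solvable group $G$ act on a finite set $\Omega$ which contains a non-constant indiscernible sequence of length $n$. Then $G$ has Fitting height at least $n-1$. If $n$ is sufficiently large then $|\Omega|\geq 2^{n^{n/14}}$.
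\end{theorem}

Two partial automorphisms are already enough to force these bounds. This has the following consequence for the group-theoretic form of the problem.

\begin{theorem}\label{thm:free}
Let $F$ be the free group on $x,y$. For $n\geq 2$ put
$$K_n=\langle\, x^jyx^{-j}\ \ (2-n\leq j\leq 0),\quad x^jyx^{-j-1}\ \ (1\leq j\leq n-1)\,\rangle.$$
\begin{enumerate}
\item\label{free:1} If $w^k\in K_n$ for some $k\geq1$ then $w\in K_n$. Some subgroup of index $2n-1$ in $F$ contains $K_n$ but not $x$.
\item\label{free:2} Let $\theta$ be a homomorphism from $F$ to a finite solvable group $G$ such that $\theta(x)\notin\theta(K_n)$. Then $G$ has Fitting height at least $n-1$, and $|G:\theta(K_n)|\geq 2^{n^{n/14}}$ if $n$ is sufficiently large.
\end{enumerate}
\end{theorem}

The lower bounds in~\cite{Hru,BCHK} count vertices with different neighbourhoods in the given structure. For a tournament on $n$ vertices there are only $2^n$ possible neighbourhoods, so a different method is needed. We pass to a primitive quotient of the witness, which is a vector space, and bound its \emph{dimension} from below. The group permutes the summands of a decomposition of this space. For each block system on the set of summands, we record how many vertices can be fixed while the group remains transitive on the blocks. This number has to rise from its initial value to its maximum as the blocks get coarser, and we show that every rise requires large blocks. We have not optimised the constants.

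\section{Solvable groups}\label{sec:solvable}
Groups act on the right, and $F(G)$ is the Fitting subgroup of $G$. We use the following results; see~\cite{MW} for (\ref{fact:affine})--(\ref{fact:gas}).
\begin{enumerate}
\item\label{fact:ft} (Feit--Thompson~\cite{FT}). Finite groups of odd order are solvable.
\item\label{fact:affine} A finite solvable primitive permutation group $G$ has the form $V\rtimes G_0$ and acts by affine maps on $V=\mathbb F_p^d$. Here $G_0\leq\GL(V)$ is irreducible and $V=F(G)$.
\item\label{fact:pw} (P\'alfy~\cite{Pal}, Wolf~\cite{Wol}). A solvable group acting faithfully and irreducibly on a finite vector space $V$ has order at most $|V|^{9/4}$. Hence a solvable primitive group of degree $q$ has order at most $q^{13/4}$.
\item\label{fact:gas} (Gasch\"utz). If $G$ is finite and solvable then $F(G)/\Phi(G)$ is a faithful completely reducible $G/F(G)$-module. Hence an element which centralises all factors of a $G$-chief series of $F(G)$ lies in $F(G)$.
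\end{enumerate}

An automorphism of order two would exchange two vertices, which is impossible in a tournament. Thus (\ref{fact:ft}) gives:

\begin{observation}\label{obs:solvable}
The automorphism group of a finite tournament is solvable.
\end{observation}

The next lemma is a standard consequence of Suprunenko's theory~\cite{Sup}. We include the proof to fix the exponent.

\begin{lemma}\label{lem:linear}
Let $\mathbb K$ be an algebraically closed field and let $\Lambda\leq\GL_k(\mathbb K)$ be finite, solvable, irreducible and primitive. If $Z$ is the group of scalar matrices in $\Lambda$ then $|\Lambda:Z|\leq k^{13/2}$.
\end{lemma}
\begin{proof}
By Clifford's theorem, every abelian normal subgroup of $\Lambda$ lies in $Z$. In particular, the centre of $N=F(\Lambda)$ is $Z$. If $N$ had nilpotency class $c\geq3$ then $\gamma_{c-1}(N)$ would be abelian, normal and non-central. So $N'\leq Z$.

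It follows that every matrix in $N$ is a common eigenvector for the conjugation action of $N$ on $k\times k$ matrices. Elements of different cosets of $Z$ give different characters of $N$, so they are linearly independent. Hence $|N:Z|\leq k^2$.

Let $W_1,\ldots,W_j$ be the factors of a $\Lambda$-chief series of $N/Z$. Since $Z$ is central, (\ref{fact:gas}) shows that the kernel of the action of $\Lambda$ on $W_1\times\cdots\times W_j$ lies in $N$. By (\ref{fact:pw}), $|\Lambda:N|\leq\prod_i|W_i|^{9/4}=|N:Z|^{9/4}$. Therefore $|\Lambda:Z|\leq (k^2)^{13/4}$.
\end{proof}

We will bound orders of groups from below by applying the orbit--stabiliser theorem repeatedly:

\begin{observation}\label{obs:chain}
Let a finite group $H$ act on a set containing points $p_1,\ldots,p_r$ and a subset $Q$ of size $m$. Suppose that, for each $0\leq i<r$, the orbit of $p_{i+1}$ under the pointwise stabiliser of $p_1,\ldots,p_i$ contains $Q$. Then, for $0\leq i\leq r$, the pointwise stabiliser of $p_1,\ldots,p_i$ has order at least $m^{r-i}$.
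\end{observation}

\section{Lower bounds}
All our bounds on degrees come from one configuration. Let $u\geq3$ and $m\geq2$. A \emph{$(u,m)$-frame} is a tournament $A$ with a partition $A=L\cup C\cup R$ such that
\begin{itemize}
\item $L$ and $R$ are transitive tournaments on $u$ vertices,
\item $C$ is an arbitrary tournament on $m$ vertices, and
\item every vertex of $L$ dominates $C\cup R$, and every vertex of $C$ dominates $R$.
\end{itemize}
We list $L$ as $l_1,\ldots,l_u$, where $l_i\to l_j$ for $i<j$.

A \emph{chain} is a transitive subtournament of $A$ with at most two vertices in $C$. We regard it as a tuple, listed so that all arcs point forwards. The longest chains are the \emph{full} chains $L\cup\{x,y\}\cup R$, where $x,y\in C$ are distinct. They have length $2u+2$, and every chain is contained in a full one.

Let $G$ act on $\Omega$ and let $a\colon A\to\Omega$ be a map. For a chain $T$, write $a_T$ for the corresponding tuple of points and $G_T$ for its pointwise stabiliser. We call $a$ \emph{indiscernible} if $a_T$ and $a_{T'}$ lie in the same orbit whenever $T$ and $T'$ are chains of equal length. Any two vertices form a chain, so a non-constant indiscernible map is injective.

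\begin{theorem}\label{thm:frame}
Let a finite solvable group $G$ act on a finite set $\Omega$. If there is a non-constant indiscernible map from a $(u,m)$-frame to $\Omega$, then
$$\log|\Omega|\geq m^{2(u-3)/13}.$$
\end{theorem}

We prove this in the next three subsections, and then deduce the theorems from the introduction.

\subsection{Reduced groups}
Fix a $(u,m)$-frame $A$ and an indiscernible map $a\colon A\to\Omega$. A \emph{move} is an element of $G$ which sends $a_T$ to $a_{T'}$ for some chains $T,T'$ of length $2u+1$. We say that $G$ is \emph{reduced} if it is generated by moves.

Call two chains \emph{adjacent} if they are obtained from a common chain by deleting one or the other of two consecutive entries. Any two subchains of equal length in a given chain are joined by a sequence of adjacent subchains.

\begin{lemma}\label{lem:reduce}
The map $a$ is indiscernible for the subgroup $G^*$ generated by all moves.
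\end{lemma}
\begin{proof}
An element sending one full chain to another is a move. So it is enough to compare subchains of one full chain $S$, and we may assume that they are adjacent in $S$. Then the second is obtained from the first by replacing an entry $x$ by its successor $y$ in $S$. A move sending $a_{S-y}$ to $a_{S-x}$ does exactly this.
\end{proof}

Let $X$ be a $G$-set. A family of elements $O_T\in X$, indexed by the chains of a given length, is \emph{equivariant} if $a_Tg=a_{T'}$ implies $O_Tg=O_{T'}$.

\begin{lemma}\label{lem:nonconstant}
Let $G$ be reduced and let $(O_T)$ be an equivariant family indexed by the chains of length $s$, where $1\leq s\leq 2u$. If $O_T=O_{T'}$ for all adjacent $T,T'$, then the family is constant and its value is fixed by $G$.
\end{lemma}
\begin{proof}
The family is constant on the subchains of each full chain. All full chains contain $L\cup R$, so it is constant. Every move sends some $a_T$ to some $a_{T'}$ with $T,T'$ of length $s$, and hence fixes the common value.
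\end{proof}

\subsection{Thresholds}
In this subsection $G$ is finite, solvable and reduced. For a transitive $G$-set $E$, define its \emph{threshold} $t(E)$ to be the largest $t\in\{0,\ldots,u\}$ such that $G_T$ is transitive on $E$ for chains $T$ of length $t$. These subgroups are all conjugate, so the choice of $T$ does not matter. The threshold cannot decrease when we pass to a quotient of $E$, and a one-point set has threshold $u$.

\begin{lemma}\label{lem:fix}
Let $e\in E$ and let $T,T'$ be chains of the same length, at most $t(E)$. Then some $g\in G$ fixes $e$ and sends $a_T$ to $a_{T'}$.
\end{lemma}
\begin{proof}
Choose $g_0$ with $a_Tg_0=a_{T'}$. As $G_{T'}$ is transitive on $E$, there is $h\in G_{T'}$ with $eg_0h=e$. Put $g=g_0h$.
\end{proof}

The following lemma is the key step. It shows that a rise in the threshold requires large fibres.

\begin{lemma}\label{lem:jump}
Let $\pi\colon E\to E'$ be an equivariant map of transitive $G$-sets, and suppose that $r=t(E')-t(E)\geq2$. Then
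\begin{enumerate}
\item\label{jump:size} every fibre of $\pi$ has at least $m$ points, and
\item\label{jump:order} the stabiliser of a fibre induces on it a group of order at least $m^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
All fibres are conjugate under $G$, so it is enough to consider one. Put $t=t(E)$, so that $t+r\leq u$.

Take a chain $T^*$ of length $t+1$ and an orbit $O$ of $G_{T^*}$ on $E$. By the definition of $t$, we have $O\neq E$. For a chain $T$ of length $t+1$ put $O_T=Og$, where $g$ is any element with $a_{T^*}g=a_T$. This does not depend on $g$, and it defines an equivariant family of subsets of $E$.

Since $G$ is transitive on $E$, it does not preserve $O$. By Lemma~\ref{lem:nonconstant}, there are a chain of length $t+2$ and an index $0\leq s\leq t$ such that deleting entry $s+1$ and deleting entry $s+2$ give different members of the family. By indiscernibility and equivariance, this holds with the same $s$ for \emph{every} chain of length $t+2$.

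Let $B$ consist of $l_1,\ldots,l_s$ together with any $t-s$ vertices of $R$, and let
$$X=\{l_{s+1},\ldots,l_u\}\cup C.$$
For $x\in X$ write $O_x=O_{B\cup\{x\}}$. Distinct $x,y\in X$ occupy positions $s+1$ and $s+2$ of the chain $B\cup\{x,y\}$, so $O_x\neq O_y$. Pick one such pair and a fibre $D=\pi^{-1}(e')$ on which the two sets differ. Put $P_x=O_x\cap D$ for all $x\in X$, and let $H$ be the group induced on $D$ by the stabiliser of $e'$.

Let $Y,Y'\subseteq X$ be chains of the same length, at most $r$. Then $B\cup Y$ and $B\cup Y'$ are chains of length at most $t(E')$. By Lemma~\ref{lem:fix}, some element fixing $e'$ sends $a_{B\cup Y}$ to $a_{B\cup Y'}$. Consequently,
\begin{equation}\label{eq:local}
\text{some element of $H$ sends $(P_x)_{x\in Y}$ to $(P_x)_{x\in Y'}$.}\tag{$*$}
\end{equation}

Apply \eqref{eq:local} to chains of lengths one and two. It shows that the sets $P_x$ are pairwise distinct, that they have a common size $\alpha$, and that their pairwise intersections have a common size $\beta<\alpha$. We now argue as in Fisher's inequality. The Gram matrix of their characteristic vectors is $(\alpha-\beta)I+\beta J$, which is positive definite. So these vectors are linearly independent and $|D|\geq|X|\geq m$. This proves (\ref{jump:size}).

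For (\ref{jump:order}), note that $s+r\leq u$. For $0\leq i<r$ and $x\in C$, apply \eqref{eq:local} to the chains $(l_{s+1},\ldots,l_{s+i},l_{s+i+1})$ and $(l_{s+1},\ldots,l_{s+i},x)$. This verifies the hypothesis of Observation~\ref{obs:chain} for $H$ acting on subsets of $D$, with $p_i=P_{l_{s+i}}$ and $Q=\{P_x:x\in C\}$. Hence $|H|\geq m^r$.
\end{proof}

\begin{proposition}\label{prop:degree}
Every transitive $G$-set $E$ satisfies $|E|^{17/4}\geq m^{u-t(E)-1}$.
\end{proposition}
\begin{proof}
We use induction on $|E|$. Put $t=t(E)$. There is nothing to prove if $t\geq u-1$, so assume that $t\leq u-2$.

A maximal chain of subgroups from a point stabiliser to $G$ gives equivariant maps
$$E=E_0\to E_1\to\cdots\to E_\ell,\qquad |E_\ell|=1,$$
in each of which the stabiliser of a fibre acts primitively on that fibre. Since $t(E_\ell)=u$, there is a least $i$ with $t(E_i)\geq t+2$. Put $r=t(E_i)-t$ and $q=|E|/|E_i|$. Lemma~\ref{lem:jump}(\ref{jump:size}) gives $q\geq m$.

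We claim that $q^{13/4}\geq m^{r-1}$. If $r=2$, this follows from $q\geq m$. If $r\geq3$, then by the minimality of $i$ the threshold rises by at least $r-1\geq 2$ in the single step $E_{i-1}\to E_i$. By Lemma~\ref{lem:jump}(\ref{jump:order}), the group induced on a fibre of this step has order at least $m^{r-1}$. This group is solvable and primitive of degree at most $q$, so the claim follows from the P\'alfy--Wolf bound.

Thus $q^{17/4}\geq m^r$. By induction, $|E_i|^{17/4}\geq m^{u-t-r-1}$, and we multiply the two inequalities.
\end{proof}

\subsection{The primitive quotient}
We gain one more exponential by applying Proposition~\ref{prop:degree} to the summands of a vector space.

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
By Lemma~\ref{lem:reduce} we may assume that $G$ is reduced. The image of $a$ lies in one orbit, which has more than one point. Take a primitive quotient of this orbit with more than one point. The induced map from $A$ to the quotient is indiscernible. It is also non-constant, since otherwise $G$ would fix its value by Lemma~\ref{lem:nonconstant}.

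Replace $\Omega$ by this quotient and $G$ by the permutation group induced on it, which is still reduced. Now $\Omega=V=\mathbb F_p^d$ and $G=V\rtimes G_0$ with $G_0$ irreducible. Write the action of $g\in G$ as $v\mapsto v\bar g+v_g$, where $\bar g\in G_0$. As $\log|\Omega|\geq d$, it is enough to prove that
$$d^{13/2}\geq m^{u-3}.$$

Let $\mathbb K$ be the algebraic closure of $\mathbb F_p$, and let $W$ be an irreducible quotient of the $\mathbb KG_0$-module $V\otimes\mathbb K$. The natural map $\iota\colon V\to W$ is non-zero and its kernel is $G_0$-invariant, so it is injective. Let $G$ act on $W$ by $w\mapsto w\bar g+\iota(v_g)$. Then $\iota$ is $G$-equivariant.

Among the decompositions $W=\bigoplus_{e\in E}W_e$ into non-zero subspaces permuted by $G_0$, choose one with $|E|$ largest. We allow $|E|=1$. By irreducibility, $E$ is a transitive $G$-set, and the stabiliser of $e$ in $G_0$ is irreducible on $W_e$. By maximality, this stabiliser is also primitive on $W_e$. Put $k=\dim W_e$ and $t=t(E)$. Then $d\geq\dim W=k|E|$.

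We claim that
\begin{equation}\label{eq:k}
k^{13/2}\geq m^{t-2}.\tag{$**$}
\end{equation}
This is trivial if $t\leq2$, so let $t\geq3$. Let $\rho_e\colon W\to W_e$ be the projection along the other summands. Choose $e$ so that the map $x\mapsto c_x=\rho_e(\iota(a_x))$ is not constant on $A$. The stabiliser of $e$ in $G$ acts on $W_e$ by the affine maps $w\mapsto w\bar g+\rho_e(\iota(v_g))$, and $\rho_e$ is equivariant for this action. Let $H$ be the resulting group of affine maps of $W_e$. Let $\Lambda$ be its group of linear parts, and let $Z$ be the group of scalars in $\Lambda$.

By Lemma~\ref{lem:fix}, the tuples $c_T$ and $c_{T'}$ are in the same $H$-orbit whenever $T,T'$ are chains of the same length, at most $t$. In particular, $c$ is injective. Apply Observation~\ref{obs:chain} with $p_i=c_{l_i}$ for $1\leq i\leq t$ and $Q=\{c_x:x\in C\}$. It shows that the stabiliser $H_2$ of the points $c_{l_1}$ and $c_{l_2}$ in $H$ has order at least $m^{t-2}$.

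An affine map with scalar linear part which fixes two distinct points is the identity. So $H_2$ embeds in $\Lambda/Z$, and Lemma~\ref{lem:linear} gives \eqref{eq:k}.

Finally, \eqref{eq:k} and Proposition~\ref{prop:degree} yield
\[
d^{13/2}\geq k^{13/2}\,|E|^{17/4}\geq m^{t-2}\,m^{u-t-1}=m^{u-3}.\qedhere
\]
\end{proof}

\subsection{Tournaments and free groups}
\begin{proof}[Proof of Theorem~\ref{thm:groups}]
For the bound on $|\Omega|$, put $u=\lfloor(n-n/\log n)/2\rfloor$ and $m=n-2u\geq n/\log n$. The tournament $\TT_n$ is a $(u,m)$-frame, with $L$ its first $u$ vertices and $R$ its last $u$ vertices. The given sequence is a non-constant indiscernible map from this frame to $\Omega$. By Theorem~\ref{thm:frame},
$$\log|\Omega|\geq m^{2(u-3)/13}=n^{(1/13-o(1))n},$$
which exceeds $n^{n/14}$ for large $n$.

For the Fitting height we use induction on $n$. If $n=2$ then $G$ is non-trivial, as required. Let $n\geq3$. For each $i<n$, indiscernibility gives $\tau_i\in G$ which sends $a_i$ to $a_{i+1}$ and fixes all $a_j$ with $j\notin\{i,i+1\}$. As in Lemma~\ref{lem:reduce}, the sequence is indiscernible for $\langle\tau_1,\ldots,\tau_{n-1}\rangle$. Fitting height does not increase on passing to subgroups or quotients, so we may assume that the $\tau_i$ generate $G$.

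Take a primitive quotient, with more than one point, of the orbit of $a_1$. If all the $a_i$ had the same image there, every $\tau_i$ would fix this image, contradicting transitivity. So we may assume that $G$ is a primitive permutation group. The $a_i$ are distinct, because all increasing pairs lie in one orbit. The sequence $a_2,\ldots,a_n$ is indiscernible for the stabiliser of $a_1$, which is isomorphic to $G/F(G)$. By induction this group has Fitting height at least $n-2$, so $G$ has Fitting height at least $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Let a tournament $B$ be an EPPA-witness for $\TT_n$. Every order-preserving partial injection of $\TT_n$ is a partial automorphism. Hence the vertices of $\TT_n$ form an indiscernible sequence for $\Aut(B)$. Apply Observation~\ref{obs:solvable} and Theorem~\ref{thm:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
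We find a frame in $A$ by the usual greedy construction of transitive subtournaments. A tournament on $N$ vertices has a vertex of out-degree at least $(N-1)/2$, and likewise for in-degree. Put $u=\lfloor(\log n)/4\rfloor$.

First, $u$ times in succession, choose a vertex of largest out-degree in the current tournament and pass to its out-neighbourhood. The chosen vertices form $L$. Then do the same $u$ times with in-neighbourhoods, obtaining $R$. Let $C$ be the set that remains. At each step the number of vertices plus one is at worst halved, so
$$m=|C|\geq (n+1)4^{-u}-1\geq\sqrt n-1.$$
For large $n$, the set $L\cup C\cup R$ is a $(u,m)$-frame.

Let a tournament $B$ be an EPPA-witness for $A$. Chains of equal length are isomorphic, so the inclusion of the frame in $B$ is indiscernible for $\Aut(B)$. By Observation~\ref{obs:solvable} and Theorem~\ref{thm:frame},
$$\log\log|B|\geq\tfrac{2}{13}(u-3)\log m\geq\left(\tfrac1{52}-o(1)\right)(\log n)^2.$$
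For large $n$ this is at least $(\log n)^2/53$.
\end{proof}

The last proof borrows the way in which two elements generate Thompson's group $F$, see~\cite{CFP}. Part~(\ref{free:1}) uses the standard methods of Stallings~\cite{Sta}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $J=\{2-n,\ldots,n\}$. Let $x$ and $y$ act on $J$ as the partial maps
$$jx=j+1\quad(j<n),\qquad\qquad jy=\begin{cases}j&\text{if }j\leq0,\\ j+1&\text{if }1\leq j<n.\end{cases}$$
Both maps are strictly increasing. They define a folded labelled graph on $J$, in which the $x$-edges form a spanning tree. Its fundamental group at $0$ is $K_n$. Thus a reduced word lies in $K_n$ if and only if it is defined at $0$ and fixes $0$.

Let $w^k\in K_n$, and write the reduced word $w$ as $vcv^{-1}$ with $c$ cyclically reduced. Then $c^k$ fixes $0v$. As $c$ is a strictly increasing partial map, $c$ itself fixes $0v$, and so $w\in K_n$. Next, extend both partial maps to permutations of $J$. The stabiliser of $0$ in the resulting transitive action of $F$ has index $2n-1$, and it contains $K_n$ but not $x$. This proves~(\ref{free:1}).

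For~(\ref{free:2}), let $G$ act on the right cosets of $\theta(K_n)$, and put $a_j=\theta(K_n)\theta(x)^j$ for $j\in J$. By the definition of $K_n$, the elements $\theta(x)$ and $\theta(y)$ act on the $a_j$ according to the displayed rules. For $0\leq i<n$, the element $\theta(x^{-i}yx^i)$ therefore sends $(a_1,\ldots,a_{n-1})$ to the tuple obtained from $(a_1,\ldots,a_n)$ by deleting $a_{i+1}$. So all increasing $(n-1)$-tuples lie in one orbit. As in Lemma~\ref{lem:reduce}, it follows that $a_1,\ldots,a_n$ is indiscernible. Finally, $a_1\neq a_2$ because $\theta(x)\notin\theta(K_n)$. Apply Theorem~\ref{thm:groups}.
\end{proof}

The maps $x$ and $y$ above are partial automorphisms of $\TT_{2n-1}$. The same argument shows that, for large $n$, a tournament extending just these two has at least $2^{n^{n/14}}$ vertices.

\section{Further directions and questions}
\subsection{The order of growth}
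Theorem~\ref{thm:groups} shows that no class of solvable groups of bounded Fitting height can supply witnesses for all tournaments. A construction with a linear number of layers might have the size of a tower of exponentials. Our argument gains only a polynomial factor in the dimension for each unit of threshold, and we do not know whether more is needed.

\begin{question}
Is $\teppa(\TT_n)$ bounded by a tower of exponentials of fixed height? Is it at most $2^{n^{\mathcal O(n)}}$?
\end{question}

The Paley tournament on seven vertices is a witness for $\TT_3$, see~\cite[Section~4.1]{BCHK}. By Theorem~\ref{thm:groups}, a witness for $\TT_4$ cannot have a metanilpotent automorphism group.

\begin{problem}
Determine $\teppa(\TT_4)$.
\end{problem}

\subsection{Beyond solvable groups}
Proposition~\ref{prop:degree} uses solvability only through the polynomial bound on the orders of primitive groups. By the theorem of Babai, Cameron and P\'alfy~\cite{BCP}, it therefore holds, with a different exponent, for groups which do not involve a fixed alternating group. Our treatment of the primitive quotient does not extend so directly.

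\begin{question}
Does the bound $|\Omega|\geq 2^{n^{\Omega(n)}}$ of Theorem~\ref{thm:groups} hold for groups which do not involve a fixed alternating group?
\end{question}

Hubi\v cka, Jahel, Kone\v cn\'y and Sabok~\cite{HJKS} proposed a relaxation of the Herwig--Lascar problem, in which the witness is an oriented graph with no independent set of a fixed size $\ell$. Our results concern the case $\ell=2$.

\begin{question}
For fixed $\ell\geq3$, must such witnesses for $\TT_n$ have doubly exponential size?
\end{question}

\begin{thebibliography}{BBCH26}
\bibitem[BCP82]{BCP} L. Babai, P. J. Cameron and P. P. P\'alfy. On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra} 79 (1982), 161--168.
\bibitem[BBCH26]{BBCH} D. Bradley-Williams, S. Brenner, P. J. Cameron and J. Hubi\v cka. Graphs with small EPPA witnesses. arXiv:2612.19397, 2026.
\bibitem[BCHK25]{BCHK} D. Bradley-Williams, P. J. Cameron, J. Hubi\v cka and M. Kone\v cn\'y. EPPA numbers of graphs. \emph{J. Combin. Theory Ser. B} 170 (2025), 203--224. arXiv:2311.07995.
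\bibitem[CFP96]{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry. Introductory notes on Richard Thompson's groups. \emph{Enseign. Math.} 42 (1996), 215--256.
\bibitem[EG26]{EG} M. Etedadialiabad and S. Gao. Extension properties for partial permutations. arXiv:2610.04870, 2026.
\bibitem[EHKN20]{EHKN} D. M. Evans, J. Hubi\v cka, M. Kone\v cn\'y and J. Ne\v set\v ril. EPPA for two-graphs and antipodal metric spaces. \emph{Proc. Amer. Math. Soc.} 148 (2020), 1901--1915.
\bibitem[FT63]{FT} W. Feit and J. G. Thompson. Solvability of groups of odd order. \emph{Pacific J. Math.} 13 (1963), 775--1029.
\bibitem[HL00]{HL} B. Herwig and D. Lascar. Extending partial automorphisms and the profinite topology on free groups. \emph{Trans. Amer. Math. Soc.} 352 (2000), 1985--2021.
\bibitem[Hru92]{Hru} E. Hrushovski. Extending partial isomorphisms of graphs. \emph{Combinatorica} 12 (1992), 411--416.
\bibitem[HPSW19]{HPSW} J. Huang, M. Pawliuk, M. Sabok and D. T. Wise. The Hrushovski property for hypertournaments and profinite topologies. \emph{J. London Math. Soc.} 100 (2019), 757--774.
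\bibitem[HJKS24]{HJKS} J. Hubi\v cka, C. Jahel, M. Kone\v cn\'y and M. Sabok. Extension property for partial automorphisms of the $n$-partite and semigeneric tournaments. Preprint, 2024.
\bibitem[Kon26]{Kon} M. Kone\v cn\'y. On homogeneous hypertournaments. arXiv:2611.20784, 2026.
\bibitem[MW93]{MW} O. Manz and T. R. Wolf. \emph{Representations of Solvable Groups}. Cambridge University Press, 1993.
\bibitem[P\'al82]{Pal} P. P. P\'alfy. A polynomial bound for the orders of primitive solvable groups. \emph{J. Algebra} 77 (1982), 127--137.
\bibitem[Sta83]{Sta} J. R. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71 (1983), 551--565.
\bibitem[Sup76]{Sup} D. A. Suprunenko. \emph{Matrix Groups}. American Mathematical Society, 1976.
\bibitem[Wol82]{Wol} T. R. Wolf. Solvable and nilpotent subgroups of $\GL(n,q^m)$. \emph{Canad. J. Math.} 34 (1982), 1097--1111.
\end{thebibliography}
\end{document}
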